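\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Al}{\mathsf A}
\newcommand{\Sy}{\mathsf S}
\newcommand{\hA}{\hat{\mathsf A}}
\newcommand{\hS}{\hat{\mathsf S}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\bZ}{\mathbf Z}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Double covers and tensor squares]
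{Recognizing the double covers of the symmetric and alternating groups
from a tensor square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C30, 20C15; Secondary 20B20}
\keywords{Complex group algebras, character degrees, double covers,
multiply transitive groups}

\begin{abstract}
We give a short proof of the theorem of Bessenrodt, Nguyen, Olsson and
Tong-Viet that, for $n\ge5$, a finite group with the complex group algebra
of a double cover of $\Al_n$ or $\Sy_n$ is itself a double cover of that
group. For $n\ge10$ we decompose the square of a character of degree $n-1$
and obtain from it a $4$-transitive action on $n$ points. The list of
$4$-transitive groups then identifies the group. No results on prime power
degrees, on characters of families of groups of Lie type, or on the
distribution of primes are needed, and there is no computer search.
\end{abstract}

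\maketitle

\section{Introduction}

For a finite group $G$, the algebra $\CC G$ has one simple summand
$M_{\chi(1)}(\CC)$ for each irreducible character $\chi$. To know $\CC G$ up
to isomorphism is therefore to know the character degrees of $G$ with their
multiplicities. How much these numbers say about $G$ is a question going
back to R.~Brauer~\cite[Question~2]{Brauer}.

They do not distinguish between abelian groups of equal order, but they
often determine a group that is close to being simple. H.\,P.~Tong-Viet
proved this for the alternating and symmetric groups~\cite{TV1,TV2}.
H.\,N.~Nguyen and Tong-Viet~\cite{NT} then dealt with the quasi-simple
groups, leaving open the proper covers of $\Al_n$. That case was settled by
C.~Bessenrodt, Nguyen, J.\,B.~Olsson and Tong-Viet~\cite{BNOT}, to whom the
next three theorems are due. We write $\hA_n$ for the double cover of
$\Al_n$, and $\hS_n^\pm$ for the Schur double covers of $\Sy_n$.

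\begin{theoremA}
For $n\ge5$, a finite group $G$ satisfies $\CC G\cong\CC\hA_n$ exactly when
$G\cong\hA_n$.
\end{theoremA}

Our proof also handles the $3$-fold and $6$-fold covers of $\Al_6$ and
$\Al_7$, so the following consequence can be drawn just as in~\cite{BNOT}.

\begin{theoremB}
A finite group with the same complex group algebra as a quasi-simple group
$H$ is isomorphic to $H$.
\end{theoremB}

\begin{proof}
If $H$ is a non-trivial perfect central cover of an alternating group, apply
Proposition~\ref{derived}. The other groups are the subject
of~\cite[Corollary~1.4]{NT}.
\end{proof}

The groups $\hS_n^+$ and $\hS_n^-$ are isoclinic and of equal order, so
character degrees cannot separate them. This is the only ambiguity.

\begin{theoremC}
For $n\ge5$, a finite group $G$ satisfies $\CC G\cong\CC\hS_n^\pm$ exactly
when $G$ is isomorphic to $\hS_n^+$ or to $\hS_n^-$.
\end{theoremC}

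The proofs in~\cite{BNOT} pick a non-abelian chief factor of $G$ and go
through the finite simple groups family by family. They rely on the
classification of the prime power degrees of $\Sy_n$, $\Al_n$ and their
double covers~\cite{BBOO,BO}. The groups of Lie type in characteristic $2$
require, in addition, Lusztig's character theory, a theorem on integers with
large prime factors, and computer checks that reach $n=10^9$. We replace all
of this by constructing the natural permutation action of $G$ directly. The
construction uses only the first few degrees, and not even the order of $G$.

\begin{theoremD}
Let $n\ge10$ and let $X$ be $\hA_n$ or $\hS_n^\pm$. Suppose that a finite
group $G$ has as many irreducible characters of degree $e$ as $X$ does, for
every $e\le\binom n2$. Then $\Al_n$ or $\Sy_n$ is a quotient of $G$.
\end{theoremD}

The idea is as follows. Let $V$ be an irreducible module of dimension $n-1$.
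There are so few small degrees that $V$ must be real, $\Lambda^2V$ must be
irreducible and, for a suitable choice of $V$, there must be an invariant
cubic form on $V$. This form makes $\RR\oplus V$ into a commutative algebra,
which is associative by Schur's lemma. The algebra is then $\RR^n$, and $G$
permutes its $n$ primitive idempotents $4$-transitively.

Algebras of this kind are well known. They are among the Norton algebras of
Cameron, Goethals and Seidel~\cite{CGS}, and the one attached to $\Sy_n$ was
studied by Griess and by Harada~\cite{Harada}. Fox~\cite{Fox} characterizes
it by an identity of the form~\eqref{curv} below, and Morrison, Peters and
Snyder~\cite[Corollary~8.9]{MPS} have a related recognition theorem for
tensor categories. Recognizing a linear group from its small tensor powers
is also the theme of~\cite{GT}. Our contribution is to show that the
character degrees alone force this structure.

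The proof still depends on the classification of finite simple groups, but
only through two standard lists: the $4$-transitive groups and, for $n\le9$,
the ten non-abelian simple groups of order dividing $9!$. We also quote the
$2$-transitive groups of degrees $12$ and $14$, and some character degrees
from the Atlas~\cite{Atlas}. Three elementary steps are adapted
from~\cite{BNOT}: Lemma~\ref{perfect}, the inspection of small simple groups
for $n\le9$, and the comparison of class numbers in the last section.

Section~\ref{sec-low} determines the small degrees, and
Section~\ref{sec-lemmas} contains the construction of the algebra together
with some group-theoretic facts. Theorem~D is proved in Section~\ref{sec-D}.
Theorems~A and~C are deduced from it in Sections~\ref{sec-A}
and~\ref{sec-C}.

\begin{notation}
The symbol $\hS_n$ stands for either of $\hS_n^\pm$. We write $\cd(G)$ for
the set of irreducible character degrees of $G$ and $k(G)$ for its class
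number. The symmetric and exterior squares of a character $\chi$ are
$\Sym^2\chi$ and $\Lambda^2\chi$; their values at $g$ are
$(\chi(g)^2\pm\chi(g^2))/2$. The \emph{type} of a character is the list of
the degrees of its irreducible constituents, repeated according to
multiplicity. For basic character theory we follow~\cite{Isaacs}.
\end{notation}

\section{Small degrees of $\hS_n$ and $\hA_n$}\label{sec-low}

In this section $n\ge10$ and $X$ is $\hA_n$ or $\hS_n$. Put
\[
d=n-1,\qquad a=\frac{n(n-3)}2,\qquad b=a+1=\binom d2,
\]
so that $b+d=a+n=\binom n2$. Let $s$ be the basic spin degree of $X$. It is
$s_0=2^{\lfloor(n-2)/2\rfloor}$ for $\hA_n$, and
$2^{\lfloor(n-1)/2\rfloor}\in\{s_0,2s_0\}$ for $\hS_n$. Note that $a$, $b$
and $s$ all exceed $n$.

Much more than the next lemma is known~\cite{Rasala,KT}. We include a proof,
using the familiar branching induction (compare~\cite{James}).

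\begin{lemma}\label{low}
The group $X$ has exactly $|X:\hA_n|$ irreducible characters of each of the
degrees $1$ and $d$. Any other member of $\cd(X)$ that is at most
$\binom n2$ equals $a$, $b$ or $s$, or equals $42$ with $n=10$.
\end{lemma}

\begin{proof}
For $n\le13$ this is read off from~\cite{Atlas}. Let $f_\lambda$ be the
degree of $\Sy_n$ labeled by the partition $\lambda$, and let $\lambda'$ be
the conjugate partition. The partitions with $\lambda_1\ge n-2$ are not
self-conjugate, and they and their conjugates give the degrees $1,d,a,b$.
We claim that, for $n\ge11$,
\[
f_\lambda\ge n(n-1)\quad\text{whenever }\lambda_1,\lambda_1'\le n-3,
\]
with strict inequality for $n\ge13$. The tables show this for $n=11,12$, so
let $n\ge13$. If $\lambda_1$ or $\lambda'_1$ is $n-3$, the hook formula
gives $f_\lambda\ge n(n-1)(n-5)/6>n(n-1)$. Suppose that both are at most
$n-4$. If $\lambda$ has at least two removable nodes, the branching rule and
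induction give $f_\lambda\ge2(n-1)(n-2)$. Otherwise $\lambda$ is a rectangle
with sides at most $n/2\le n-5$. Two nodes can then be removed successively
in two ways, so $f_\lambda\ge2(n-2)(n-3)$. Both bounds exceed $n(n-1)$,
which proves the claim. On passing to $\Al_n$ a degree is at worst halved,
so for $n\ge13$ these partitions give only degrees above $\binom n2$.

Now consider spin characters, with $n\ge14$. By Schur's formula
(see~\cite{HH}), a partition $\mu$ of $n$ into $m$ distinct parts labels
characters of $X$ of degree at least
$2^{\lfloor(n-m-1)/2\rfloor}\bar g_\mu$, where $\bar g_\mu$ counts the
shifted standard tableaux of shape $\mu$. The partition $(n)$ gives the
degree $s$. Any other $\mu$ either is $(n-1,1)$, with $\bar g_\mu=n-2$, or
contains $(5,2)$, so that $\bar g_\mu\ge\bar g_{(5,2)}=9$. Also
$m(m+1)/2\le n$ implies $m\le n/3$. The degree is therefore at least
$8\cdot2^{n/3-1}$, which exceeds $\binom n2$ for $n\ge14$.
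\end{proof}

\begin{lemma}\label{types}
Let $G$ satisfy the hypothesis of Theorem~\textup{D}, and let $\psi$ be a
character of $G$ without linear constituents.
\begin{enumerate}
\item Let $d$ be even. If $\psi(1)$ is $b$, $a+d$ or $b+d$, then $\psi$ has
type $(b)$, $(a,d)$ or $(b,d)$, respectively. If $X=\hS_n$, then
$\psi(1)\ne d^2/2-2$.
\item Let $d$ be odd. If $\psi(1)=b$, then $\psi$ has type $(b)$ or
$(d,\dots,d)$. If $\psi(1)=a+d$, then $\psi$ has type $(a,d)$, or type
$(32,11,11,11)$ with $n=12$, or type $(64,13,13)$ with $n=14$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d^2/2-2=b+d/2-2$, all the values of $\psi(1)$ in question lie in the
interval $[b,b+d]$. Suppose that $\psi$ has an irreducible constituent of
degree $e$, where $e\in\{a,b\}$ or $(n,e)=(10,42)$. Then $\psi(1)-e\le n$,
so $\psi$ has type $(e)$ or $(e,d)$ by Lemma~\ref{low}. Comparing with the
given values of $\psi(1)$ leaves just the types $(b)$, $(a,d)$ and $(b,d)$
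as stated.

Otherwise $\psi$ has $x$ constituents of degree $d$, $y$ of degree $s$, and
no others. Let $y=0$, so that $d\mid\psi(1)$. Modulo $d$, the four numbers
in~(1) are $d/2$, $d/2-1$, $d/2$ and $-2$, and the two numbers in~(2) are
$0$ and $-1$. Hence $d$ is odd and $\psi(1)=b$.

Finally let $y>0$. Then $s_0\le\binom n2$, so $n\le17$. The last row below
lists the numbers in $[b,b+d]$ of the form $xd+zs_0$ with $x\ge0$, $z\ge1$.
\[
\begin{array}{c|cccccccc}
n&10&11&12&13&14&15&16&17\\ \hline
s_0&16&16&32&32&64&64&128&128\\
b&36&45&55&66&78&91&105&120\\
b+d&45&55&66&78&91&105&120&136\\
xd+zs_0&41,43&46,48,52&64,65&68,76&90&92&\text{none}&128
\end{array}
\]
Neither $b$ nor $b+d$ occurs. The number $a+d=b+d-1$ occurs only as
$65=3\cdot11+32$ and as $90=2\cdot13+64$. The number $d^2/2-2$ occurs only
as $48=3\cdot16$ for $n=11$, and this is not available for $\hS_{11}$, where
$s=32$.
\end{proof}

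\section{Some auxiliary lemmas}\label{sec-lemmas}

The first lemma produces the permutation action.

\begin{lemma}\label{simplex}
Let $G$ be a finite group, and let $\chi\in\Irr(G)$ have degree $d\ge4$ and
be afforded by a real representation. If $\Lambda^2\chi$ is irreducible and
$[\chi^2,\chi]\ne0$, then $1_G+\chi$ is a permutation character.
\end{lemma}

\begin{proof}
Let $V$ be an $\RR G$-module affording $\chi$, with an invariant inner
product $\langle\ ,\ \rangle$. As $[\chi^2,\chi]\neq0$, there is an
invariant trilinear form $T\ne0$ on $V$. Antisymmetrizing $T$ in any two
variables gives a $G$-homomorphism $\Lambda^2V\to V^*$. This is zero,
because the two modules are irreducible of different dimensions. So $T$ is
symmetric.

Define a commutative product on $V$ by $\langle x\circ y,z\rangle=T(x,y,z)$.
The operators $L_x\colon y\mapsto x\circ y$ are self-adjoint. They have
trace zero, since $x\mapsto\tr L_x$ is an invariant linear form. Now
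\[
x\wedge y\mapsto L_xL_y-L_yL_x
\quad\text{and}\quad
x\wedge y\mapsto\bigl(z\mapsto\langle x,z\rangle y-\langle y,z\rangle x\bigr)
\]
are $G$-homomorphisms from $\Lambda^2V$ to the space of skew-adjoint
operators on $V$, and the second is bijective. Since $\Lambda^2V$ is
absolutely irreducible, Schur's lemma gives $c\in\RR$ with
\begin{equation}\label{curv}
x\circ(y\circ z)-y\circ(x\circ z)
=c\bigl(\langle x,z\rangle y-\langle y,z\rangle x\bigr)
\qquad(x,y,z\in V).
\end{equation}
Put $z=y$ and take the trace of each side as a linear function of $x$. This
yields $\tr(L_y^2)=c(d-1)\langle y,y\rangle$. Some $L_y$ is non-zero, so
$c>0$, and after rescaling $T$ we have $c=1$.

Let $A=\RR1\oplus V$ be the commutative algebra with identity $1$ in which
\[
xy=\langle x,y\rangle1+x\circ y\qquad(x,y\in V).
\]
For $x,y,z\in V$ we have
\[
x(yz)=T(x,y,z)1+\langle y,z\rangle x+x\circ(y\circ z),
\]
which is symmetric in $x$ and $y$ by~\eqref{curv}. Thus the multiplication
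operators of $A$ commute. In particular $u(vw)=w(uv)$ for all $u,v,w\in A$,
so $A$ is associative. Extend the inner product to $A$ by making $1$ a unit
vector orthogonal to $V$. Then $\langle uv,w\rangle$ is symmetric in
$u,v,w$, so the multiplication operators are self-adjoint and can be
diagonalized simultaneously. The regular representation therefore embeds $A$
in the algebra of real diagonal matrices of size $d+1$, and
$A\cong\RR^{d+1}$ by dimension.

The group $G$ acts on $A$ by algebra automorphisms, with character
$1_G+\chi$. It permutes the primitive idempotents, and these form a basis.
\end{proof}

We need the following facts about permutation groups. Part~(1) is the
well-known consequence of the classification recorded
in~\cite[Theorem~4.11]{Cameron}, and part~(2) comes from the table of
primitive groups of small degree in~\cite{Sims}.

\begin{lemma}\label{transitive}
\begin{enumerate}
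\item A $4$-transitive subgroup of $\Sy_n$ is $\Al_n$, $\Sy_n$, or the
Mathieu group $M_n$ with $n\in\{11,12,23,24\}$.
\item A $2$-transitive group of degree $12$ or $14$ that is not
$4$-transitive is one of $\PSL_2(11)$, $\PGL_2(11)$, $M_{11}$, $\PSL_2(13)$,
$\PGL_2(13)$. In particular, its order is not divisible by $32$.
\end{enumerate}
\end{lemma}

The last two lemmas are elementary.

\begin{lemma}\label{perfect}
If $|G:G'|=2$ and $2\notin\cd(G)$, then $G'$ is perfect.
\end{lemma}

\begin{proof}
An irreducible character of $G$ lying over a non-trivial linear character of
$G'$ would be non-linear of degree at most $2$.
\end{proof}

\begin{lemma}\label{central}
Let $M$ be a normal subgroup of a finite perfect group $N$. If $|M|$ divides
$30$ or $36$, then $M\le\bZ(N)$.
\end{lemma}

\begin{proof}
As $M$ is solvable, a chief factor of $N$ below $M$ has prime order or is
elementary abelian of order $4$ or $9$. Its automorphism group is solvable,
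so $N$ centralizes it. Hence $M$ lies in the hypercenter of $N$. In a
perfect group the hypercenter is the center, by the three subgroups lemma.
\end{proof}

\section{A $4$-transitive quotient - Theorem D}\label{sec-D}

\begin{proof}[\textbf{Proof of Theorem~\textup{D}}]
Keep the notation of Section~\ref{sec-low} and put $N=G'$. By
Lemmas~\ref{low} and~\ref{perfect}, $N$ is perfect of index
$|X:\hA_n|\le2$. Let $\varepsilon$ generate the group of linear characters
of $G$. Choose $\chi\in\Irr(G)$ of degree $d$, and let $\theta$ be its
restriction to $N$.

\medskip

(i) \emph{The character $\theta$ is irreducible and rational-valued.}
If $\theta$ is reducible, then $X=\hS_n$, $d$ is even, and $\theta$ has an
irreducible constituent $\varphi$ of degree $d/2$. The induced character
$(\varphi\bar\varphi-1_N)^G$ has degree $d^2/2-2$, and by Frobenius
reciprocity it has no linear constituent. This contradicts
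Lemma~\ref{types}(1).

So $\theta$ is irreducible and has $|G:N|$ extensions to $G$, namely $\chi$
and $\varepsilon\chi$. By Lemma~\ref{low}, $G$ has no other irreducible
character of degree $d$. Every Galois conjugate of $\chi$ thus restricts to
$\theta$, which proves~(i).

We note two consequences. First, $[\theta^2,1_N]=1$, so $\chi^2$ has exactly
one linear constituent, counted with multiplicity. Second, $\Sym^2\chi$ is
unchanged when $\chi$ is replaced by $\varepsilon\chi$; as
$\bar\chi\in\{\chi,\varepsilon\chi\}$, it is real-valued.

\medskip

(ii) \emph{After replacing $\chi$ by $\varepsilon\chi$ if necessary, $\chi$
is afforded by a real representation and is a constituent of $\Sym^2\chi$.}
Recall the Frobenius--Schur theorem: a module affording a real-valued
irreducible character has a non-degenerate invariant bilinear form, which is
symmetric if the module can be realized over $\RR$ and alternating if not.

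Let $d$ be odd. Then $\det(\varepsilon\chi)=\varepsilon\det\chi$ while
$\det\bar\chi=\det\chi$, so $\bar\chi=\chi$. The form is symmetric because
the dimension is odd. Hence $\Sym^2\chi-1_G$ is a character of degree $a+d$
without linear constituents. By Lemma~\ref{types}(2) it has a constituent of
degree $d$, which we may take to be $\chi$.

Let $d$ be even. Removing the linear constituent from $\Sym^2\chi$, if it
has one, leaves a character of degree $a+d$ or $b+d$. By
Lemma~\ref{types}(1), $\Sym^2\chi$ has exactly one constituent of degree
$d$, counted with multiplicity, and we may take it to be $\chi$. Since
$\Sym^2\chi$ is real-valued, so is $\chi$. Suppose that the form on the
module $W$ affording $\chi$ is alternating. Then $\Sym^2W\otimes W$ has a
non-degenerate invariant alternating form, and this remains non-degenerate
on the subspace of $G$-fixed points. But that subspace has dimension
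$[\Sym^2\chi,\chi]=1$. So the form on $W$ is symmetric.

\medskip

From now on let $H=G/\ker\chi$. All constituents of $\chi^2$ are characters
of $H$. By~(ii), the linear one is $1_G$ and lies in $\Sym^2\chi$. So
Lemma~\ref{types} applies both to $\Sym^2\chi-1_G$, of degree $a+d$, and to
$\Lambda^2\chi$, of degree $b$.

\medskip

(iii) \emph{The character $\Lambda^2\chi$ is irreducible.}
If not, Lemma~\ref{types} shows that $d$ is odd and
$\Lambda^2\theta=\frac{d-1}2\,\theta$. View $\theta$ as a faithful character
of $H'$, the image of $N$, which is a non-trivial perfect subgroup of index
at most $2$ in $H$. Then
\[
\theta(g)^2-\theta(g^2)=(d-1)\theta(g)\qquad(g\in H').
\]
Let $p$ be an odd prime dividing $|H|$, and let $g\in H'$ have order $p$.
Being rational-valued, $\theta$ is constant on
$\langle g\rangle\setminus\{1\}$. The equation becomes
$\theta(g)^2=d\,\theta(g)$, so this constant is $0$ and hence $p\mid d$.

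Thus every odd prime divisor of $|H|$ divides $d$. By Burnside's
$p^\alpha q^\beta$-theorem $d$ is not prime, so $n\ne12,14$.
Lemma~\ref{types}(2) now gives an irreducible constituent of $\Sym^2\chi$ of
degree $a=\frac{d+1}2(d-2)$, and so $d-2$ divides $|H|$. This is impossible,
since $d-2>1$ is odd and coprime to $d$.

\medskip

(iv) \emph{The group $H$ is $4$-transitive of degree $n$.}
By Lemma~\ref{simplex}, $\pi=1_G+\chi$ is a permutation character. It
identifies $H$ with a $2$-transitive subgroup of $\Sy_n$. If
$\Sym^2\chi-1_G$ has one of the two exceptional types in
Lemma~\ref{types}(2), then $n\in\{12,14\}$ and $32$ divides $|H|$, and
Lemma~\ref{transitive}(2) gives the assertion. Otherwise
$\chi^2=1_G+\chi+\alpha+\beta$, where $\alpha$ and $\beta$ are irreducible
of degrees $a$ and $b$. Then
\[
\pi^2=2\cdot1_G+3\chi+\alpha+\beta,\qquad
[\pi^4,1_G]=[\pi^2,\pi^2]=4+9+1+1=15.
\]
So $H$ has $15$ orbits on ordered quadruples of points. The same is true of
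$\Sy_n$, since a set of four elements has $15$ partitions. The orbits of the
two groups therefore coincide, and $H$ is $4$-transitive.

\medskip

By~\cite{Atlas}, $M_{11}$ has an irreducible character of degree $11$, and
each of $M_{12}$, $M_{23}$, $M_{24}$ has one of degree $45$.
Lemma~\ref{low} forbids these degrees for the corresponding values of $n$.
Hence $H$ is $\Al_n$ or $\Sy_n$ by Lemma~\ref{transitive}(1).
\end{proof}

\section{Complex group algebras of the covers of $\Al_n$ - Theorem A}
\label{sec-A}

Theorem~A is the case $X=\hA_n$ of the following result.

\begin{proposition}\label{derived}
Let $n\ge5$, and let $X$ be $\hS_n$ or a non-trivial perfect central cover
of $\Al_n$. If $\CC G\cong\CC X$, then $G'\cong X'$ and $|G:G'|=|X:X'|$.
In particular, $G\cong X$ when $X$ is perfect.
\end{proposition}

\begin{proof}
Put $N=G'$. The groups $G$ and $X$ have the same order and the same number
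of linear characters, so $|G:N|=|X:X'|$ and $|N|=|X'|$. Since
$2\notin\cd(\hS_n)$, by~\cite{Atlas} and Lemma~\ref{low}, the group $N$ is
perfect by Lemma~\ref{perfect}.

It is enough to find $M\lhd N$ with $N/M\cong\Al_n$. Indeed, $|M|$ then
divides $6$, so $N$ is a perfect central cover of $\Al_n$ by
Lemma~\ref{central}. As the Schur multiplier of $\Al_n$ is cyclic, such a
cover is determined by its order.

For $n\ge10$, Theorem~D provides $M$. Let $5\le n\le9$, take any maximal
normal subgroup $M$ of $N$, and suppose that $S=N/M$ is not isomorphic to
$\Al_n$. The order of $N$ divides $9!$, and by~\cite{Atlas} the non-abelian
simple groups of order dividing $9!$ are
\[
\Al_5,\dots,\Al_9,\quad\PSL_2(7),\quad\PSL_2(8),\quad\PSL_3(4),\quad
\PSU_3(3),\quad\PSU_4(2).
\]
If $n=5$, then $|N|=120$ and there is no candidate for $S$. If $n=6$, then
$|N|\in\{720,1080,2160\}$, so $S\cong\Al_5$ and $|M|\in\{12,18,36\}$.
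Lemma~\ref{central} makes $M$ central, whereas the multiplier of $S$ has
order $2$. The same contradiction arises if $X=\hS_7$ and
$S\cong\PSL_2(7)$, where $|M|=30$.

For $n=7,8,9$, the order of $N$ divides $3\cdot7!$, $8!$, $9!$,
respectively. The table shows a degree $e\in\cd(S)$ for each $S$ permitted
by this condition.
\[
\begin{array}{c|ccccccc}
&\Al_5,\Al_6&\Al_7&\Al_8&\PSL_2(7)&\PSL_2(8)&\PSL_3(4)&\PSU_3(3),\PSU_4(2)\\
\hline
n=7&5& & &7&9& & \\
n=8&5&6& &6&9&63& \\
n=9&5&6&7&6&9&63&6,\ 5
\end{array}
\]
Since $e\in\cd(N)$, either $n=7$, $X$ is perfect and $e\in\cd(6.\Al_7)$, or
else one of $e$ and $2e$ lies in $\cd(\hS_n)$. However, by~\cite{Atlas},
\begin{align*}
\cd(6.\Al_7)&=\{1,4,6,10,14,15,20,21,24,35,36\},\\
\cd(\hS_7)&=\{1,6,8,14,15,20,21,28,35,36\},\\
\cd(\hS_8)&=\{1,7,8,14,20,21,28,35,42,48,56,64,70,90,112\},\\
\cd(\hS_9)&=\{1,8,16,27,28,42,48,56,70,84,96,105,112,120,160,\dots\},
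\end{align*}
the omitted degrees being larger than $160$. This rules out every case
except $X=\hS_7$ with $S\cong\PSL_2(7)$, which was excluded above.
\end{proof}

\section{Complex group algebra of $\hS_n$ - Theorem C}\label{sec-C}

\begin{proof}[\textbf{Proof of Theorem~\textup{C}}]
We have already noted that $\CC\hS_n^+\cong\CC\hS_n^-$. Conversely, let
$\CC G\cong\CC\hS_n$. By Proposition~\ref{derived}, $N=G'$ has index $2$ and
is isomorphic to $\hA_n$. The subgroup $Z=\bZ(N)$ has order $2$, so it is
central in $G$.

Suppose that $N/Z$ has a non-trivial centralizer in $G/Z$. Then
$[g,N]\le Z$ for some $g\in G\setminus N$. The map $x\mapsto[g,x]$ is a
homomorphism from the perfect group $N$ to $Z$, so $g$ centralizes $N$.
Every irreducible character of $N$ is then $G$-invariant and has two
extensions, whence $k(G)=2k(\hA_n)$. On the other hand, a self-conjugate
partition of $n$ gives two irreducible characters of $\hA_n$ that are
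interchanged by $\hS_n$, so $k(\hS_n)<2k(\hA_n)$. This contradicts
$k(G)=k(\hS_n)$.

Thus $G/Z$ is a subgroup of $\mathrm{Aut}(\Al_n)$ containing $\Al_n$ with
index $2$. For $n\ne6$ it is $\Sy_n$. For $n=6$ the other possibilities are
$\PGL_2(9)$ and $M_{10}$, and each of them interchanges the two irreducible
characters of degree $5$ of $\Al_6$. These are the only irreducible
characters of degree $5$ of $N$. But $G$ has an irreducible character of
degree $5$, whose restriction to $N$ is irreducible and $G$-invariant. So
$G/Z\cong\Sy_n$ in this case too.

Since $|Z|=2$ and $Z\le\bZ(G)\cap G'$, the group $G$ is a Schur double cover
of $\Sy_n$, that is, $G\cong\hS_n^+$ or $G\cong\hS_n^-$.
\end{proof}

\end{document}
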